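# Diffusion for a quantum particle coupled to phonons: a proof by response functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of De Roeck and Kupiainen that a heavy quantum particle, weakly coupled to a thermal boson field, diffuses. We bound the memory of the field by the response of the particle to an external potential, and show that this response contracts from one time scale to the next. The proof uses no cumulants, no cluster expansion and no equilibrium property. The decay exponent $\alpha>1/4$, known to suffice for fields at equal temperatures, therefore suffices at unequal temperatures too.

## 1 Introduction

Few Hamiltonian systems are known to be diffusive for all times at a fixed coupling strength. One of them is a lattice particle with an internal spin, coupled to free bosons:
$$H=H_{\rm S}+H_{\rm E}+\lambda H_I .$$
Its mass is of order $\lambda^{-2}$, and the correlations of the bosons decay roughly like $t^{-1-\alpha}$. De Roeck and Kupiainen [1] proved a central limit theorem for the position, with convergence of all moments. They require $\alpha>1/4$ in equilibrium and $\alpha>1/2$ out of equilibrium. Their proof renormalizes the reduced dynamics together with an infinite family of operator-valued cumulants.

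We keep their induction over time scales, but the error to be propagated is a single number. Three observations make this possible.

- The past acts on the future only as an external potential does, that is, through commutators.
- Hence the failure of the semigroup law is bounded by the response to such a potential, with a small prefactor.
- Reflection symmetry cancels the drift in the linear response. The quadratic response is harmless as soon as $2\alpha>1/2$.

No lemma of [1] is used. The only outside tools are Wick's theorem and the perturbation theory of an isolated eigenvalue of a bounded operator [12].

## 2 The model

### 2.1 Dynamics

Let $\Lambda=\mathbb Z^d/L\mathbb Z^d$, with dual lattice $\Lambda^*$. The particle has Hilbert space $\mathscr S\otimes l^2(\Lambda)$, with $\dim\mathscr S<\infty$, and Hamiltonian
$$H_{\rm S}=H_{\rm spin}-\lambda^2m_{\rm p}^{-1}\Delta ,$$
where $\Delta$ is the lattice Laplacian. There are two boson fields, $j=1,2$, with frequencies $\omega_j(q)>0$ for $q\in\Lambda^*$. We set
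$$H_{\rm E}=\sum_{q,j}\omega_j(q)a^*_{q,j}a_{q,j},\qquad H_I=\sum_{y\in\Lambda}W_y\otimes\Phi(y),$$
$$\Phi(y)=(2\pi/L)^{d/2}\sum_{q,j}\big(e^{iqy}\phi_j(q)a_{q,j}+\text{h.c.}\big).$$
Here $W_y=W\otimes|y\rangle\langle y|$, and $W$ is a Hermitian matrix on $\mathscr S$.

### 2.2 States and thermodynamic limit

The initial state is $\rho\otimes\rho_{\rm E}$. The density matrix $\rho$ has finite support in position space, and in $\rho_{\rm E}$ field $j$ is thermal at inverse temperature $\beta_j$. Put $\Phi(x,t)=e^{itH_{\rm E}}\Phi(x)e^{-itH_{\rm E}}$. As in [1], we suppose that
$$\zeta^\Lambda(x,t)=\operatorname{Tr}[\rho_{\rm E}\Phi(x,t)\Phi(0,0)]$$
converges pointwise, as $L\to\infty$, to a function $\zeta(x,t)$ that is continuous in $t$. We study
$$\rho_t=\lim_{L\to\infty}\operatorname{Tr}_{\rm E}\big[e^{-itH}(\rho\otimes\rho_{\rm E})e^{itH}\big].$$
Section 3.2 shows that this limit exists in trace norm.

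### 2.3 Results

**Assumption A (Decay).** The function $h(t)=\sup_x|\zeta(x,t)|$ satisfies $\int_0^\infty(1+t)^\alpha h(t)\,dt<\infty$.

**Assumption B (Symmetries).** $\zeta(Ox,t)=\zeta(x,t)$ for every $O$ in the group $O_{\mathbb Z^d}$ of orthogonal maps preserving $\mathbb Z^d$.

Let $\zeta_\omega(x)=\int_{\mathbb R}e^{-i\omega t}\zeta(x,t)\,dt$. For eigenvalues $e,e'$ of $H_{\rm spin}$, put
$$j_z(e',e)=|W_{e'e}|^2\,\zeta_{e'-e}(z),\qquad z\in\mathbb Z^d .$$

**Assumption C (Fermi Golden Rule).**

1. The eigenvalues of $H_{\rm spin}$ and the nonzero eigenvalues of $\operatorname{ad}H_{\rm spin}$ are simple.
2. $\zeta_0\equiv0$. For $e\ne e'$, the function $\zeta_{e'-e}$ vanishes at infinity and is the Fourier transform of a finite positive measure.
3. $\dim\mathscr S\ge2$, and the Markov chain with rates $j_0(e',e)$ for the jump $e\to e'$ is irreducible.

These follow from Assumptions A–C of [1]. There, decay is also required at complex times, and irreducibility is required for a jump process of spin and momentum. The spin component of that process is our chain, and the process has no jumps if $\dim\mathscr S=1$.

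**Theorem 1 (Diffusion).** *Let Assumptions A, B, C hold with $\alpha>1/4$, and let $\beta_1,\beta_2$ be arbitrary. There is $\lambda_0>0$ such that for $0<|\lambda|<\lambda_0$ there is $D^\star>0$, independent of $\rho$, for which the position $X$ satisfies*
$$\lim_{t\to\infty}\operatorname{Tr}\big[e^{ikX/\sqrt t}\rho_t\big]=e^{-D^\star|k|^2},\qquad k\in\mathbb R^d .$$
*Every moment of $X/\sqrt t$ converges to the corresponding moment of this Gaussian. As $\lambda\to0$, $\lambda^{-2}D^\star$ tends to the constant $D_0$ in (8.4).*

This contains Theorem 1 of [1] ($\beta_1=\beta_2$, $\alpha>1/4$) and Theorem 2 of [1] ($\alpha>1/2$). For the optical phonons considered there, $h(t)=O(t^{-d/2})$. Unequal temperatures are thus covered for $d\ge3$, where [1] needs $d\ge4$.

**Theorem 2 (Asymptotic state).** *Under the same conditions, $\operatorname{Tr}[F\rho_t]$ converges as $t\to\infty$ for every bounded translation-invariant particle observable $F$. The limit does not depend on $\rho$.*

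For $\beta_1=\beta_2$, a further theorem of [1] identifies this limit with the Gibbs expectation. We do not reprove that identification.

### 2.4 Related work

Diffusion with exponentially decaying memory was proved by Kang and Schenker [4] and by De Roeck, Fröhlich and Pizzo [3]. De Roeck and Fröhlich [2] treated a version of the present model in $d\ge4$. The proof in [1] combines the renormalization method of Bricmont and Kupiainen [5] with the polymer expansion of [6]. The recent bounds on Markov approximations in [10] assume a finite first moment of the correlation function, which corresponds to $\alpha\ge1$.

From [1] we take the iteration over scales, the gain of a derivative from unitarity, and the use of incommensurate scale factors to reach all times. The commutator structure of the memory goes back to Feynman and Vernon [8]. Keeping track of open Wick pairs is the idea behind the hierarchy of Tanimura and Kubo [9]. Step 2 of Lemma 6.1 is modelled on the Kirkwood–Salsburg argument [11]. Lemma 8.1 is Davies' weak coupling limit [7], and Lemma 8.2 follows the fiber method of [3, 4].

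To our knowledge, the new points are the closed estimate of Lemma 6.1 and the use of reflection symmetry in place of reversibility in Lemma 7.1.

### 2.5 Strategy of proof

We collect the reduced dynamics and all its response functions in one object $\mathbf Z_t$. Let $\delta$ be its distance from a Gaussian kernel with no response, and fix a large integer $N$.

Section 6 shows that $\mathbf Z_{Nt}$ is within $\delta/4$ of the composition of $N$ copies of $\mathbf Z_t$. Section 7 shows that this composition is within $\delta/4$ of a new Gaussian kernel. So $\delta$ is halved at each step. The weak coupling limit starts the induction (Section 8).

We decrease $\alpha$ so that $1/4<\alpha<1/2$. Constants $C,c>0$ depend only on the model, unless a subscript says otherwise. In particular they do not depend on $\lambda$, on $N$, or on the parameter $\kappa$ below.

## 3 Response function formalism

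### 3.1 Kernels

We view particle operators as functions of $a=(x_L,e_L;x_R,e_R)$ and work in the space $l^1$ of such functions. Its norm dominates the trace norm. Put $|a|=\max(|x_L|,|x_R|)$. For $0\le\gamma\le1$, $\nu\in l^1$ and $f:\mathbb Z^d\to\mathbb C$, let
$$|\nu|_\gamma=\sum_ae^{\gamma|a|}|\nu(a)|,\qquad |f|_\gamma=\sum_xe^{\gamma|x|}|f(x)| .$$

A *kernel* $K(a',a)$ is an operator on $l^1$. It may carry site labels $\underline y=(y_1,\dots,y_n)$ and other labels $\underline\xi$. Its norm is
$$|K|_\gamma=\sup_a\sum_{a',\underline y,\underline\xi}e^{\gamma r(a;a',\underline y)}\,|K_{\underline y,\underline\xi}(a',a)|,$$
where $r(a;a',\underline y)$ is the largest of $|x_L'-x_L|$, $|x_R'-x_R|$ and the distances from the $y_i$ to $\{x_L,x_R\}$.

By the triangle inequality, $|K'K|_\gamma\le|K'|_\gamma|K|_\gamma$, where the product keeps the labels of both factors. Summing some labels against a function bounded by $b$ multiplies the norm by at most $b$. We write $\gamma_t=t^{-1/2}$.

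### 3.2 Dyson expansion

From now on time is measured in units of $\lambda^{-2}$, and we write $Z_t\rho=\rho_{t/\lambda^2}$. Define
$$U_t=e^{-it\lambda^{-2}\operatorname{ad}H_{\rm spin}},\qquad A=im_{\rm p}^{-1}\operatorname{ad}\Delta,$$
$$S_{y,L}\,\rho=-iW_y\rho,\qquad S_{y,R}\,\rho=i\rho W_y,\qquad B_y=S_{y,L}+S_{y,R}=-i\operatorname{ad}W_y .$$
We call $S_\xi$, with $\xi\in\mathbb Z^d\times\{L,R\}$, a *source*. We have $|U_t|_\gamma=1$, $|A|_\gamma\le C$, and $|S|_\gamma,|B|_\gamma\le C_W$ for a constant $C_W$.

Let $\chi_s(y,\xi)=\lambda^{-2}\zeta(y-y',s/\lambda^2)$ if $\xi=(y',L)$, and let it be the complex conjugate of this if $\xi=(y',R)$. Then $|\chi_s|\le h_\lambda(s):=\lambda^{-2}h(s/\lambda^2)$, and
$$\int_0^\infty h_\lambda\le C,\qquad \int_v^\infty h_\lambda\le\epsilon v^{-\alpha},\qquad \epsilon:=\int_0^\infty s^\alpha h_\lambda(s)\,ds=C|\lambda|^{2\alpha}.\tag{3.1}$$

A *diagram* on $[0,t]$ consists of finitely many hopping times and finitely many pairs of times $u<v$. To obtain its value, put $A$ at each hopping time. For each pair, put $S_\xi$ at $u$ and $B_y$ at $v$, and sum over $y,\xi$ against $\chi_{v-u}(y,\xi)$. Multiply in chronological order, with $U$ on the intervals in between. Then
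$$Z_t=\text{the integral of these values over all diagrams on }[0,t],\tag{3.2}$$
with Lebesgue measure on the unordered sets of hops and of pairs.

To prove (3.2), expand the finite-volume propagator around $H_{\rm spin}+H_{\rm E}$ and apply it to $(\rho\otimes\rho_{\rm E})^{1/2}$. By Wick's theorem, the $n$-th term and the $n$-th remainder have Hilbert–Schmidt norm at most $C_{t,\lambda}^n/\sqrt{n!}$. We may therefore take $\operatorname{Tr}_{\rm E}$ term by term.

A Wick contraction equals $\zeta^\Lambda$ if its earlier field multiplies the state from the left, and $\overline{\zeta^\Lambda}$ otherwise. It does not depend on the side of the later field. The two choices for that side thus add up to $B_y$, which gives (3.2) in finite volume.

Finally, $|\zeta^\Lambda|\le\zeta^\Lambda(0,0)\le C$, and a diagram applied to $\rho$ involves finitely many sites. Dominated convergence gives the limit $L\to\infty$ in $l^1$.

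### 3.3 Response functions and their norm

Let $I,J\subset[0,t]$ be finite and disjoint. Define $Z_t(I,J)$ by (3.2), with an extra $B_y$ at each time in $I$ and an extra $S_\xi$ at each time in $J$. The labels of these insertions are not summed. The kernels $Z_t(I)=Z_t(I,\emptyset)$ are the *response functions*. They are the Taylor coefficients of the dynamics in an external potential $\sum_yV(y,v)W_y$.

Bounding each diagram separately gives
$$|Z_t(I,J)|_\gamma\le C_W^{|I|+|J|}e^{C_0t}.\tag{3.3}$$
The same bounds show that $Z_t$ is norm continuous in $t$.

Write $\int dI=\sum_{n\ge0}\int_{0<v_1<\dots<v_n<t}dv_1\cdots dv_n$ and $f^I=\prod_{v\in I}f(v)$. Expanding $(f+g)^I$ gives
$$\int dI\,dI'\,f^Ig^{I'}F(I\cup I')=\int dI\,(f+g)^IF(I).\tag{3.4}$$

For a large constant $\kappa$, to be chosen later, define
$$w(v)=\kappa\Big(\int_v^\infty h_\lambda+\epsilon v^{-\alpha}\Big).$$
This function is decreasing, and $\kappa\epsilon v^{-\alpha}\le w(v)\le2\kappa\epsilon v^{-\alpha}$. It satisfies
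$$w(v+s)+\kappa\int_v^{v+s}h_\lambda\le w(v),\qquad s\ge0,\tag{3.5}$$
$$w\big(v+(j-1)t\big)\le2j^{-\alpha}w(v),\qquad 0<v\le t,\ j\ge1.\tag{3.6}$$

A *family* $\mathbf K$ on $[0,t]$ assigns a kernel $K(I)$, with site labels indexed by $I$, to each finite $I\subset(0,t)$. Its norm is
$$\|\mathbf K\|_\gamma=\int dI\,w^I\,|K(I)|_\gamma .$$
An unlabelled kernel is regarded as a family that vanishes for $I\neq\emptyset$.

Families $\mathbf K$ on $[0,s]$ and $\mathbf K'$ on $[0,t]$ compose to a family on $[0,s+t]$:
$$(\mathbf K'\circ\mathbf K)\big(I\cup(s+I')\big)=K'(I')K(I).$$
Since $w$ decreases, $\|\mathbf K'\circ\mathbf K\|_\gamma\le\|\mathbf K'\|_\gamma\|\mathbf K\|_\gamma$.

We write $\mathbf Z_t(J)$ for the family $I\mapsto Z_t(I,J)$, and $\mathbf Z_t=\mathbf Z_t(\emptyset)$.

## 4 Unitarity and symmetry

The maps $U_t$ preserve the trace. If $J=\emptyset$, the latest vertex of a diagram, when there is one, is $A$ or some $B_y$. Both are commutators. Hence we have the Ward identities
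$$\operatorname{Tr}Z_t\nu=\operatorname{Tr}\nu,\qquad \operatorname{Tr}Z_t(I)_{\underline y}\,\nu=0\quad(I\ne\emptyset).\tag{4.1}$$

The kernels $Z_t(I)$ are covariant under translations and, by Assumption B, under $O_{\mathbb Z^d}$. These maps act on the labels too. Moreover, $Z_t$ preserves self-adjointness.

## 5 Convergence to a fixed point

### 5.1 Induction hypothesis

Let $g_\sigma$ be the kernel of $e^{\sigma\Delta}$. Its Fourier transform is
$$\hat g_\sigma(p)=\sum_xe^{ipx}g_\sigma(x)=e^{-\sigma\Omega(p)},\qquad\Omega(p)=2\sum_i(1-\cos p_i).$$
For $\nu\in l^1$, put $(\operatorname{tr}\nu)(x)=\sum_e\nu(x,e;x,e)$. Let $f*\nu$ be the sum over $x$ of $f(x)$ times the translate of $\nu$ by $x$, so that $|f*\nu|_\gamma\le|f|_\gamma|\nu|_\gamma$. The kernel
$$\mathcal G[\nu]:\rho\mapsto(\operatorname{tr}\rho)*\nu$$
has norm $|\nu|_\gamma$.

A *profile* is a self-adjoint, $O_{\mathbb Z^d}$-invariant $\mu\in l^1$ with $\operatorname{tr}\mu=1_{\{0\}}$. Our Gaussian kernels are
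$$G_{\sigma,\mu}=\mathcal G[g_\sigma*\mu].$$
They preserve the trace, and $G_{\sigma,\mu}^m=G_{m\sigma,\mu}$ for $m\ge1$.

The next three propositions are proved in Sections 8, 6 and 7, respectively.

**Proposition 5.1 (First scale).** *There are $D_0>0$ and a profile $\mu_0$ with $|\mu_0|_1=1$ such that, for all large $t_0$, all $T>t_0$ and all $\kappa$,*
$$\limsup_{\lambda\to0}\sup_{t_0\le t\le T}\|\mathbf Z_t-G_{D_0t,\mu_0}\|_{\gamma_t}\le Ct_0^{-1/2}.$$

**Proposition 5.2 (Memory).** *Suppose that $\|\mathbf Z_s\|_\gamma\le M$ for $s\le t$, and that $\kappa\ge8C_WNM^{2N}$. Then, for $1\le m\le N$ and every unlabelled kernel $G$,*
$$\|\mathbf Z_{mt}-\mathbf Z_t^{\circ m}\|_\gamma\le\tfrac14\|\mathbf Z_t-G\|_\gamma .$$

Call $(\sigma,\mu)$ *admissible at time $t\ge1$* if $D_0/2\le\sigma/t\le2D_0$ and $\mu$ is a profile with $|\mu|_{\gamma_t}\le2$. By Lemma A.2, we then have $|G_{\sigma,\mu}|_{\gamma_t}\le C_1$ for a constant $C_1$.

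**Proposition 5.3 (Contraction).** *There are $N\ge100$ and $\bar\delta>0$, independent of $\kappa$ and $\lambda$, with the following property. Let $(\sigma,\mu)$ be admissible at time $t$, and let $\|\mathbf Z_t-G_{\sigma,\mu}\|_{\gamma_t}\le\delta\le\bar\delta$. Then there are $\sigma'>0$ and a profile $\mu'$ with*
$$\|\mathbf Z_t^{\circ N}-G_{\sigma',\mu'}\|_{\gamma_{Nt}}\le\frac\delta4,\qquad\Big|\frac{\sigma'}{Nt}-\frac\sigma t\Big|+|\mu'-\mu|_{\gamma_t}\le C\delta .$$

We fix this $N$ and carry out the induction.

**Proposition 5.4.** *For every small $\delta_0>0$ there are $t_0,\kappa,\lambda_0$ such that the following holds for $0<|\lambda|<\lambda_0$. For all $n\ge0$ and $t\in[N^nt_0,N^{n+1}t_0)$ there is a pair $(\sigma_t,\mu_t)$, admissible at time $t$, with*
$$\|\mathbf Z_t-G_{\sigma_t,\mu_t}\|_{\gamma_t}\le2^{-n}\delta_0,\tag{5.1}$$
$$\Big|\frac{\sigma_{Nt}}{Nt}-\frac{\sigma_t}t\Big|+|\mu_{Nt}-\mu_t|_{\gamma_t}\le C2^{-n}\delta_0 .\tag{5.2}$$
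*Moreover, $|\sigma_t/t-D_0|\le C\delta_0$.*

*Proof.* Choose $t_0\ge1$ so that the bound in Proposition 5.1 is less than $\delta_0$. Then put
$$M=3e^{C_0t_0}+C_1+1,\qquad\kappa=8C_WNM^{2N}.$$
Finally, choose $\lambda_0$ so small that $C_W\int_0^{t_0}w\le1$ and that (5.1) holds for $n=0$ with $(\sigma_t,\mu_t)=(D_0t,\mu_0)$.

Assume (5.1) and admissibility up to level $n$, and let $t$ belong to level $n$. Then $\|\mathbf Z_s\|_{\gamma_t}\le M$ for all $s\le t$. For $s\le t_0$ this follows from (3.3). For $s\geq t_0$ it follows from (5.1), because $\gamma_t\le\gamma_s$.

Let $(\sigma_{Nt},\mu_{Nt})$ be the pair given by Proposition 5.3. It satisfies (5.2). Adding the errors in Propositions 5.2 and 5.3 gives (5.1) at time $Nt$. Summing (5.2) over the levels so far gives $|\sigma_{Nt}/(Nt)-D_0|\le C\delta_0$ and $|\mu_{Nt}|_{\gamma_{Nt}}\le1+C\delta_0$. So the new pair is admissible. ∎

### 5.2 Proof of the main theorems

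By (5.1) and Proposition 5.2,
$$|Z_{mt}-G_{m\sigma_t,\mu_t}|_{\gamma_t}\to0\quad(t\to\infty),\qquad m=1,2,3.\tag{5.3}$$
Let $\Psi_t(k)=\operatorname{Tr}[e^{ikX/\sqrt t}Z_t\rho]$. Since $\operatorname{tr}G_{\sigma,\mu}\rho=g_\sigma*\operatorname{tr}\rho$ and $\rho$ has finite support, (5.3) yields
$$\Psi_{mt}(k)=e^{-(\sigma_t/t)\,k\cdot k}+o(1).\tag{5.4}$$
Because of the exponential weight in the norm, this holds uniformly on bounded subsets of $\{k\in\mathbb C^d:|\operatorname{Im}k|\le1\}$.

By (5.2), the limit $D(t)=\lim_n\sigma_{N^nt}/(N^nt)$ exists locally uniformly in $t>0$. Fix a real $k\ne0$. By (5.4), $e^{-D(t)|k|^2}$ is a locally uniform limit of the continuous functions $t\mapsto\Psi_{N^nt}(k)$. Thus $D$ is continuous.

The cases $m=2,3$ of (5.4) give $D(2t)=D(3t)=D(t)$. The numbers $2^i3^j$ with $i,j\in\mathbb Z$ are dense in $(0,\infty)$, so $D$ is constant. Uniformity on $[t_0,Nt_0]$ now gives $\sigma_t/t\to D\ge D_0/2$.

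Hence $\Psi_t(k)\to e^{-Dk\cdot k}$ locally uniformly in the strip. By Cauchy's formula, all derivatives at $k=0$ converge as well. In the original time units this is Theorem 1, with $D^\star=\lambda^2D$. Since $|D-D_0|\le C\delta_0$ and $\delta_0$ was arbitrary, $D\to D_0$ as $\lambda\to0$.

For Theorem 2, (5.3) gives $\operatorname{Tr}[FZ_{mt}\rho]=\operatorname{Tr}[F\mu_t]+o(1)$. Repeat the argument with $\operatorname{Tr}[F\mu_t]$ in place of $\sigma_t/t$. ∎

## 6 Flow of $\mathbf Z$: the memory

In this section $\gamma$ is fixed and omitted.

**Lemma 6.1.** *Suppose that $\|\mathbf Z_{s'}\|\le M$ for $s'\le s$, and that $\kappa\ge2C_WM$. Then, for all $t\ge0$ and every unlabelled kernel $G$,*
$$\|\mathbf Z_{s+t}\|\le M\|\mathbf Z_t\|,\qquad\|\mathbf Z_{s+t}-\mathbf Z_t\circ\mathbf Z_s\|\le\frac{2C_WM^2}\kappa\,\|\mathbf Z_t-G\| .$$

*Proof.* Put $\Theta=2C_WM$. Since $M\ge\|\mathbf Z_0\|=1$, we have $C_W\le\Theta\le\kappa$.

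*Step 1: cutting a diagram.* Let $u,\tau\ge0$ and $J\subset[0,u]$. A diagram on $[0,u+\tau]$ consists of a diagram on $[0,u]$, a diagram on $[u,u+\tau]$, and a set of pairs that straddle $u$. Write these pairs as $(u_v,u+v)$, with $v$ running through a finite set $I'\subset(0,\tau)$, and put $J'=\{u_v:v\in I'\}$.

Each straddling pair inserts a source before the cut and a commutator after it. So, for $I_0\subset(0,u)$ and $I\subset(0,\tau)$,
$$Z_{u+\tau}\big(I_0\cup(u+I),J\big)=\int dI'\prod_{v\in I'}\Big(\int_0^udu_v\sum_{y_v,\xi_v}\chi_{u+v-u_v}(y_v,\xi_v)\Big)\,Z_\tau(I\cup I')\,Z_u(I_0,J\cup J').\tag{6.1}$$
Here $y_v$ and $\xi_v$ are the labels at $v\in I'$ and at $u_v\in J'$.

Suppose that, for some number $b$,
$$\|\mathbf Z_u(J\cup J')\|\le b\,\Theta^{|J'|}\quad\text{for all finite }J'\subset(0,u)\setminus J.\tag{6.2}$$
Take norms in (6.1), insert the weights $w$, and integrate first over $I_0$ and then over the $u_v$. With $k(v)=\int_v^{v+u}h_\lambda$ we get
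$$\|\mathbf Z_{u+\tau}(J)\|\le b\int dI\,dI'\;w(u+\cdot)^I\,(\Theta k)^{I'}\,|Z_\tau(I\cup I')|\le b\,\|\mathbf Z_\tau\|.\tag{6.3}$$
The last inequality follows from (3.4), (3.5) and $\Theta\le\kappa$.

*Step 2: each source costs a factor $\Theta$.* Let
$$M'=\sup\big\{\Theta^{-|J|}\|\mathbf Z_{s'}(J)\|:\ s'\le s,\ J\subset[0,s']\text{ finite}\big\}.$$
By (3.3), $M'\le\exp(C_0s+C_W\int_0^sw)<\infty$. The terms with $J=\emptyset$ are at most $M$.

If $J\ne\emptyset$, cut at $u=\max J$. The last factor of $\mathbf Z_u(J\cup J')$ is the source at $u$, which has norm at most $C_W$. Hence (6.2) holds with $b=C_WM'\Theta^{|J|-1}$. By (6.3),
$$\Theta^{-|J|}\|\mathbf Z_{s'}(J)\|\le C_WM'M/\Theta=M'/2 .$$
Thus $M'\le\max(M,M'/2)$, and so $M'\le M$.

*Step 3: conclusion.* By Step 2, (6.2) holds with $u=s$, $J=\emptyset$ and $b=M$. The first claim is then (6.3) with $\tau=t$.

The term $I'=\emptyset$ of (6.1) is $\mathbf Z_t\circ\mathbf Z_s$. In all other terms, $(\Theta k)^{I'}\le(\Theta/\kappa)(\kappa k)^{I'}$. By (3.4) and (3.5), they contribute at most
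$$\frac{M\Theta}\kappa\int_{I\ne\emptyset}dI\,w^I|Z_t(I)|\le\frac{M\Theta}\kappa\|\mathbf Z_t-G\| .\qquad∎$$

*Proof of Proposition 5.2.* By the first claim of the lemma and induction on $j\le N$, we have $\|\mathbf Z_s\|\le M^j$ for $s\le jt$. Now write
$$\mathbf Z_{mt}-\mathbf Z_t^{\circ m}=\sum_{j=1}^{m-1}\mathbf Z_t^{\circ(m-1-j)}\circ\big(\mathbf Z_{(j+1)t}-\mathbf Z_t\circ\mathbf Z_{jt}\big).$$
Apply the second claim with $M^j$ in place of $M$. Each term has norm at most $2C_WM^{2N}\kappa^{-1}\|\mathbf Z_t-G\|$, and there are fewer than $N$ terms. ∎

## 7 Flow of $\mathbf Z$: the contraction

We prove Proposition 5.3. Let $N\ge100$ and abbreviate
$$G=G_{\sigma,\mu},\qquad\mathbf E=\mathbf Z_t-G,\qquad\gamma=\gamma_t,\qquad\gamma'=\gamma_{Nt}\le\gamma/10 .$$
Expanding in $\mathbf E$ gives
$$\mathbf Z_t^{\circ N}=G^N+\sum_{j=1}^NG^{N-j}\circ\mathbf E\circ G^{j-1}+\mathbf R,\qquad\|\mathbf R\|_{\gamma'}\le C_N\delta^2.\tag{7.1}$$
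In the $j$-th term, $\mathbf E$ occupies the interval $[(j-1)t,jt]$. By (4.1), every $E(I)$ has traceless range, including $E(\emptyset)$.

### 7.1 Contraction of the response

**Lemma 7.1.** *For $0\le m,m'\le N$ and all $I$,*
$$|G^mE(I)G^{m'}|_{\gamma'}\le\frac C{\sqrt{m+1}}\,|E(I)|_\gamma .\tag{7.2}$$
*If $|I|=1$, then*
$$|G^mE(I)G^{m'}|_{\gamma'}\le\frac C{\sqrt{m+1}}\Big(\frac1{\sqrt{m+1}}+\frac1{\sqrt{m'+1}}\Big)|E(I)|_\gamma .\tag{7.3}$$

*Proof.* Write $g=g_{m\sigma}$, $g'=g_{m'\sigma}$ and $\nabla_zg=g(\cdot+z)-g$.

By Lemma A.2, $|G^{m'}|_{\gamma'}\le C$. For (7.2) we may therefore take $m'=0$ and $m\ge1$. Fix $a$ and $\underline y$, and let $f=\operatorname{tr}(E(I)_{\underline y}1_{\{a\}})$. Since $\sum_xf(x)=0$,
$$G^mE(I)_{\underline y}1_{\{a\}}=\sum_xf(x)\,\big[g(\cdot-x)-g(\cdot-x_L)\big]*\mu .$$
Consider an entry $E(I)_{\underline y}(a',a)$ that contributes to $f(x)$, and let $r=r(a;a',\underline y)\ge|x-x_L|$. In the norm on the left of (7.2), its modulus is multiplied by at most
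$$e^{\gamma'r}\,|\nabla_{x-x_L}g|_{\gamma'}\,|\mu|_{\gamma'}\le Cm^{-1/2}\gamma r\,e^{2\gamma'r}\le Cm^{-1/2}e^{\gamma r},$$
where we used Lemma A.2. This proves (7.2).

For (7.3) we may take $m,m'\ge1$, since otherwise it follows from (7.2). By translation covariance, the map $f\mapsto\operatorname{tr}\big(E(I)_y(f*\mu)\big)$ has a kernel of the form $R(x'-y,x-y)$. It satisfies
$$\sum_{z'}R(z',z)=0,\qquad R(-z',-z)=R(z',z),\qquad\sum_{z,z'}e^{\gamma(|z|+|z'|)/3}|R(z',z)|\le2|E(I)|_\gamma .$$
The first property is the Ward identity, and the second is reflection symmetry about $y$. For the third, take $x=0$, so that $z=-y$ and $z'=x'-y$, and use $|z|+|z'|\le3\max(|y|,|x'|)$.

The left side of (7.3) is at most $2\sum_{x,y}e^{\gamma'(|x|+|y|)}|F(x,y)|$, where
$$F(x,y)=\sum_{z,z'}R(z',z)\,g(x-z')\,g'(y+z).$$
Subtract $g(x)$ from $g(x-z')$, and then symmetrize under $(z,z')\mapsto(-z,-z')$. This gives
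$$2F(x,y)=\sum_{z,z'}R(z',z)\Big\{\big[g(x+z')+g(x-z')-2g(x)\big]g'(y+z)+\big[g(x+z')-g(x)\big]\big[g'(y-z)-g'(y+z)\big]\Big\}.$$
Each term contains two finite differences. By Lemma A.2, the weighted sum over $x,y$ of the modulus of the braces is at most
$$C\big(m^{-1}+(mm')^{-1/2}\big)\,\gamma^2(|z|+|z'|)^2\,e^{2\gamma'(|z|+|z'|)} .$$
Since $2\gamma'\le\gamma/5$, the third property of $R$ gives (7.3). ∎

In the $j$-th term of (7.1), the weight of $E(I)$ is $w((j-1)t+\cdot)^I$. By (3.6) and monotonicity, this is at most $2j^{-\alpha}w^I$ if $|I|=1$, and at most $4j^{-2\alpha}w^I$ if $|I|\ge2$. By Lemma 7.1, the part of the sum in (7.1) with $I\ne\emptyset$ has norm at most
$$C\delta\sum_{j=1}^N\Big(\frac{j^{-\alpha}}{N-j+1}+\frac{j^{-\alpha-1/2}+j^{-2\alpha}}{\sqrt{N-j+1}}\Big)\le C\delta\big(N^{-\alpha}\log N+N^{1/2-2\alpha}\big).\tag{7.4}$$
The last term is the only reason for the condition $\alpha>1/4$.

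### 7.2 The new Gaussian

It remains to treat $E=E(\emptyset)$. By (7.2), the term $j=1$ of (7.1) is at most $C\delta N^{-1/2}$. We absorb the other terms into the parameters. Define
$$\varphi=\operatorname{tr}E\mu,\qquad\theta=\frac1{2d}\sum_x|x|^2\varphi(x),$$
$$\sigma'=N\sigma+(N-1)\theta,\qquad\mu'=\mu+E\mu-\varphi*\mu .$$
By Section 4, $\varphi$ is real, is $O_{\mathbb Z^d}$-invariant and has sum zero, and $\mu'$ is a profile. We have $|\varphi|_\gamma\le2\delta$, hence $|\theta|\le C\delta t$ and $|\mu'-\mu|_\gamma\le6\delta$. This is the second claim of Proposition 5.3.

For $2\le j<N$ we have $G^{N-j}EG^{j-1}=\mathcal G[g_{(N-1)\sigma}*\varphi*\mu]$. For $j=N$ we have $EG^{N-1}=\mathcal G[g_{(N-1)\sigma}*E\mu]$. Therefore
$$G^N+\sum_{j=2}^NG^{N-j}EG^{j-1}-G_{\sigma',\mu'}=\mathcal G\big[f_1*\mu+f_2*(\mu'-\mu)\big],\tag{7.5}$$
where
$$f_1=g_{N\sigma}+(N-1)\varphi*g_{(N-1)\sigma}-g_{\sigma'},\qquad f_2=g_{(N-1)\sigma}-g_{\sigma'} .$$

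Let $\operatorname{Re}p\in[-\pi,\pi]^d$ and $|\operatorname{Im}p|\le2\gamma'$, and put $q=\sqrt{Nt}\,|p|$. Taylor's formula and the symmetry of $\varphi$ give $|\hat\varphi+\theta\Omega|\le C\delta t^{3/2}|p|^3$. Split
$$\hat f_1=(N-1)(\hat\varphi+\theta\Omega)\hat g_{(N-1)\sigma}+(N-1)\theta\Omega\big(\hat g_{N\sigma}-\hat g_{(N-1)\sigma}\big)+\big[(1-(N-1)\theta\Omega)\hat g_{N\sigma}-\hat g_{\sigma'}\big].$$
For small $\delta$, all the variance parameters here lie between $D_0Nt/4$ and $4D_0Nt$. So (A.1) and Taylor's formula in that parameter give
$$|\hat f_1|\le C\big(\delta N^{-1/2}q^3+\delta N^{-1}q^4+\delta^2q^4\big)e^{-cq^2},\qquad|\hat f_2|\le C(N^{-1}+\delta)q^2e^{-cq^2}.$$
By Lemma A.1, the kernel (7.5) has $\gamma'$-norm at most $C\delta N^{-1/2}+C\delta^2$.

Together with (7.1) and (7.4), this shows that
$$\|\mathbf Z_t^{\circ N}-G_{\sigma',\mu'}\|_{\gamma'}\le C\delta\big(N^{-\alpha}\log N+N^{1/2-2\alpha}+N^{-1/2}\big)+C_N\delta^2 .$$
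Choose $N$ large and then $\bar\delta$ small. Proposition 5.3 follows. ∎

## 8 Estimates on the first scale

### 8.1 The weak coupling limit

Let $P_\omega$ be the spectral projections of $\operatorname{ad}H_{\rm spin}$. Define
$$\Gamma^0=\int_0^\infty ds\sum_{y,\xi}\chi_s(y,\xi)\,U_{-s}B_yU_sS_\xi,\qquad\Gamma=\sum_\omega P_\omega\Gamma^0P_\omega,\qquad Q=A+\Gamma .$$
Rescaling $s$ shows that $Q$ does not depend on $\lambda$. It commutes with $U_t$, and $|Q|_1\le C$.

**Lemma 8.1.** *For each $T$, $\sup_{t\le T}|Z_t-U_te^{tQ}|_1\to0$ as $\lambda\to0$.*

*Proof.* Consider $Z_\eta$ with $\eta\le1$. The empty diagram gives $U_\eta$, and a single hop gives $\eta U_\eta A$. Diagrams with at least two hops or pairs in total give $O(\eta^2)$.

For a single pair, extend the integral over its length to infinity. By (3.1), its contribution is
$$U_\eta\int_0^\eta U_{-u}\Gamma^0U_u\,du+O(\epsilon)=\eta U_\eta\Gamma+O(\lambda^2+\epsilon).$$
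The term $O(\lambda^2)$ comes from the oscillating parts $P_\omega\Gamma^0P_{\omega'}$ with $\omega\neq\omega'$. Hence $|Z_\eta-U_\eta e^{\eta Q}|_1\le C(\eta^2+\epsilon)$. Both kernels have norm at most $e^{C\eta}$.

Now take $\eta=t/n$ with $n\ge T$. The difference $Z_t-Z_\eta^n$ consists of the diagrams in which some pair straddles a multiple of $\eta$. By (3.1), its norm is at most $C_Tn\epsilon$. Telescoping gives
$$|Z_t-U_te^{tQ}|_1\le C_T(n^{-1}+n\epsilon).$$
Let $\lambda\to0$ and then $n\to\infty$. ∎

### 8.2 Analysis of the semigroup $e^{tQ}$

Put $z=x_L-x_R$ and $W(s)=e^{isH_{\rm spin}}We^{-isH_{\rm spin}}$. The map $\Gamma^0$ acts on each spin matrix $\psi=\nu(x_L,\cdot\,;x_R,\cdot)$ separately:
$$\Gamma^0\psi=\int_0^\infty\big[\zeta(z,s)W\psi W(s)+\overline{\zeta(z,s)}W(s)\psi W-\zeta(0,s)W(s)W\psi-\overline{\zeta(0,s)}\psi WW(s)\big]ds .$$
We use $\overline{\zeta(z,s)}=\zeta(z,-s)$, Assumption C.1 and $\zeta_0\equiv0$ to obtain
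$$(\Gamma\psi)(e_L,e_R)=\delta_{e_Le_R}\sum_ej_z(e_L,e)\psi(e,e)-(\ell_{e_L}+\overline{\ell_{e_R}})\,\psi(e_L,e_R).\tag{8.1}$$
Here $j_z$ is real, and
$$\ell_e=\sum_{e'}|W_{e'e}|^2\int_0^\infty e^{-is(e'-e)}\zeta(0,s)\,ds,\qquad2\operatorname{Re}\ell_e=\sum_{e'}j_0(e',e)>0 .$$

Let $\pi>0$ be the stationary law of the spin chain. Let $\mu_0$ be the diagonal density matrix at the origin with entries $\pi(e)$. It is a profile, and $|\mu_0|_1=1$.

**Lemma 8.2.** *There is $D_0>0$ such that $|e^{tQ}-G_{D_0t,\mu_0}|_{\gamma_t}\le Ct^{-1/2}$ for large $t$.*

*Proof. Step 1: fibers.* Take the Fourier transform in $x_R$ at fixed $z$. Then $Q$ becomes $Q(p)=\Gamma+A(p)$, acting on functions $\psi(z,e_L,e_R)$, with
$$(A(p)\psi)(z)=\frac i{m_{\rm p}}\sum_{|n|=1}(1-e^{ipn})\,\psi(z+n).$$
We use the $l^2$ scalar product with weight $1/\pi(e_L)$. For real $p$, the operator $A(p)$ is anti-self-adjoint. The vector $\mu_0$ has norm one. If $\Pi$ is the orthogonal projection onto it, then $G_{\sigma,\mu_0}$ becomes $e^{-\sigma\Omega(p)}\Pi$.

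*Step 2: dissipation.* We claim that
$$\Gamma\Pi=\Pi\Gamma=0,\qquad\operatorname{Re}\langle\psi,\Gamma\psi\rangle\le-c\|(1-\Pi)\psi\|^2 .\tag{8.2}$$
The identities express the stationarity of $\pi$ and the conservation of probability. On components with $e_L\ne e_R$, the inequality is immediate from (8.1).

For diagonal components $\psi(z,e,e)=\pi(e)f(e)$ at a fixed $z$, stationarity gives
$$-\operatorname{Re}\langle\psi,\Gamma\psi\rangle=\sum_{e,e'}\pi(e)\Big[j_0(e',e)\frac{|f(e)|^2+|f(e')|^2}2-j_z(e',e)\operatorname{Re}\big(\overline{f(e')}f(e)\big)\Big].\tag{8.3}$$
For $z=0$ this is the Dirichlet form of a finite irreducible chain, which vanishes only on constants.

For $z\ne0$ we have $|j_z|\le(1-c)j_0$. Indeed, suppose that $|\zeta_{e'-e}(z)|=\zeta_{e'-e}(0)>0$. Then $e^{iqz}$ is almost everywhere constant for the measure in Assumption C.2. So $|\zeta_{e'-e}(nz)|=\zeta_{e'-e}(0)$ for all integers $n$, contrary to decay at infinity. The same decay makes $c$ uniform in $z$. Hence (8.3) is at least $c\|\psi\|^2$ for $z\neq0$, and (8.2) follows.

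*Step 3: real $p\ne0$ on the torus.* By (8.2), the numerical range of $Q(p)-c\Pi$ lies in $\{\operatorname{Re}\le-c\}$. Since $\Pi$ has rank one, any spectrum of $Q(p)$ in $\{\operatorname{Re}\ge0\}$ consists of eigenvalues.

By (8.2) again, an eigenvector for such an eigenvalue is a multiple of $\mu_0$. But $Q(p)\mu_0=A(p)\mu_0$ is nonzero and supported on $|z|=1$. So the spectrum of $Q(p)$ lies in the open left half-plane.

*Step 4: small complex $p$.* For $b\in\mathbb R^d$ with $|b|\le1$, let $Q(p,b)=e^{bz}Q(p)e^{-bz}$. It differs from $\Gamma$ by $O(|p|)$. By (8.2), zero is an isolated simple eigenvalue of $\Gamma$. So, for $|p|\le p_0$ with $p_0$ small, $Q(p,b)$ has a simple eigenvalue $f(p,b)$ near zero, and
$$e^{tQ(p,b)}=e^{tf(p,b)}\big(\Pi+O(|p|)\big)+O(e^{-ct}).$$

The first-order term of $f$ vanishes, because $A(p)$ changes $z$. The second-order term is $-\langle\mu_0,A(p)\Gamma^{-1}A(p)\mu_0\rangle$, in which the factors $e^{\pm bn}$ have cancelled. Let $\Gamma_1$ be the matrix (8.1) on diagonal components at $|z|=1$. By Assumption B it is the same for all such $z$. Thus
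$$f(p,b)=-D_0\Omega(p)+O(|p|^3),\qquad D_0=-2m_{\rm p}^{-2}\langle\pi,\Gamma_1^{-1}\pi\rangle .\tag{8.4}$$
The matrix $\Gamma_1$ is real and, by (8.2), strictly dissipative. Hence $D_0>0$.

*Step 5: return to position space.* By Step 3, compactness and continuity of the resolvent, $\|e^{tQ(p,b)}\|\le Ce^{-ct}$ for $|p|\ge p_0$, provided that $\operatorname{Im}p$ and $b$ are small. Combine this with Step 4 and (A.1). There is $b_0>0$ such that, for large $t$,
$$\big\|e^{tQ(p,b)}-e^{-tD_0\Omega(p)}\Pi\big\|\le Ct^{-1/2}e^{-ct|p|^2}$$
whenever $\operatorname{Re}p\in[-\pi,\pi]^d$, $|\operatorname{Im}p|\le2\gamma_t$ and $|b|\le b_0$.

The projection $\Pi$ commutes with $e^{bz}$. Choosing $b$ along $z'-z$, we see that the matrix elements of $e^{tQ(p)}-e^{-tD_0\Omega(p)}\Pi$ from $z$ to $z'$ obey the same bound with an extra factor $e^{-b_0|z'-z|}$. Apply Lemma A.1 to each of them and sum over $z'$ and the spins. Since $|x'_L-x_L|\le|x'_R-x_R|+|z'-z|$ and $\gamma_t\le b_0/2$ for large $t$, the lemma follows. ∎

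### 8.3 Proof of Proposition 5.1

By (3.3), the terms with $I\ne\emptyset$ contribute at most
$$e^{C_0T}\Big(\exp\Big(C_W\int_0^Tw\Big)-1\Big)$$
to $\|\mathbf Z_t\|_{\gamma_t}$. This tends to zero with $\lambda$, since $\int_0^Tw\le C\kappa\epsilon T^{1-\alpha}$. For $I=\emptyset$, combine Lemmas 8.1 and 8.2 with $U_tG_{\sigma,\mu_0}=G_{\sigma,\mu_0}$. ∎

## Appendix A: Heat kernel estimates

For $s\ge1$, let $\Sigma_s=\{p\in\mathbb C^d:\operatorname{Re}p\in[-\pi,\pi]^d,\ |\operatorname{Im}p|\le2\gamma_s\}$.

**Lemma A.1.** *Let $\hat f$ be periodic and analytic near $\Sigma_s$, with $|\hat f(p)|\le\eta e^{-cs|p|^2}$ on $\Sigma_s$. Then $|f|_{\gamma_s}\le C\eta$.*

*Proof.* Shift the contour in the inversion formula by $2\gamma_s$ in the imaginary direction opposite to $x$. This gives $|f(x)|\le C\eta s^{-d/2}e^{-2\gamma_s|x|}$. Now sum over $x$. ∎

On $\Sigma_s$ we have $|\Omega(p)|\le C|p|^2$ and $\operatorname{Re}\Omega(p)\ge c|\operatorname{Re}p|^2-C|\operatorname{Im}p|^2$. Hence
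$$|\hat g_\sigma(p)|\le Ce^{-cs|p|^2}\qquad\text{for }p\in\Sigma_s,\quad D_0/4\le\sigma/s\le4D_0 .\tag{A.1}$$

**Lemma A.2.** *For $\sigma,s$ as in (A.1), $\gamma\le\gamma_s$ and $k=0,1,2$,*
$$|\nabla_{z_1}\cdots\nabla_{z_k}g_\sigma|_\gamma\le C\prod_{i=1}^k\gamma_s|z_i|\,e^{\gamma|z_i|}.$$

*Proof.* If the $z_i$ are unit vectors, each difference multiplies $\hat g_\sigma$ by $O(|p|)$, and Lemma A.1 applies. In general, $\nabla_z$ is a sum of at most $\sqrt d\,|z|$ unit differences, each translated by a vector of length at most $|z|$. Such a translation multiplies the norm by at most $e^{\gamma|z|}$. ∎
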